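\documentclass[number, 1p]{elsarticle}
\usepackage{amsmath, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\Trl}{\Tr^{\mathrm{l}}}
\newcommand{\Trr}{\Tr^{\mathrm{r}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newproof{pf}{Proof}

\begin{document}

\title{On the continuity of rotations in Jones' semicontinuous limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jones has shown that an isometry $V: X \rightarrow X \otimes X$ in a rigid
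$C^*$-tensor category gives rise to unitary representations of Thompson's
group $T$ on a limit of periodic spin chains, and that for quantum $SO(3)$
the rotations act discontinuously. In this paper, we determine all $V$ for
which the rotations act continuously. They are the isometries which have a
vacuum and for which a certain quantum branching process becomes extinct.
In each such case the limit is a Fock space, and the representation extends
to the diffeomorphisms of the circle. If $X$ does not contain the unit
object, we prove that the rotations are discontinuous on every non-zero
subrepresentation. This gives a no-go theorem for every non-trivial simple
$X$ and every $V$.
\end{abstract}
\maketitle

\section{Introduction}
Let $V: \C^d \rightarrow \C^d \otimes \C^d$ be an isometry, and place one
spin $\C^d$ on each of the $2^n$ dyadic arcs of length $2^{-n}$ in the circle
$S^1=\R/\Z$. Applying $V$ to every spin embeds the Hilbert space of this
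periodic chain in that of the chain with $2^{n+1}$ spins. The completed union
$\HH$ of these spaces is called the \textit{semicontinuous limit}. A
construction of Jones in \cite{jones1} and \cite{nogo} equips $\HH$ with a
unitary representation $\pi$ of Thompson's group $T$. More generally, $\C^d$
can be replaced by the generating object $X$ of a positive definite planar
algebra.

Jones introduced these representations in an attempt to build a conformal
field theory from any finite index subfactor. The hope was that
$\Diff_+(S^1)$ would act through limits of elements of $T$, and in particular
that the rotation group would act through limits of the operators $\rho_r$
which represent rotation by dyadic rationals $r$. The least that this requires
is the following:

\begin{defn}\label{cts}
We say a closed $T$-invariant subspace $\KK$ of $\HH$ has \emph{continuous
rotations} if $\rho_{2^{-n}} \xi \rightarrow \xi$ weakly (equivalently, in
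norm) as $n \rightarrow \infty$ for all $\xi \in \KK$. We say $V$ has
continuous rotations if $\HH$ does.
\end{defn}

In \cite{nogo}, Jones proved that for a family of planar algebras coming from
quantum $SO(3)$, the operators $\rho_{2^{-n}}$ tend weakly to zero. He stated
that discontinuity holds in great generality, but his proof is for this one
family, and he left open whether $\rho_r \rightarrow 0$ as $r \rightarrow 0$
through all dyadic rationals. Kliesch and K\"onig studied ordinary spin chains
in \cite{kk}. They showed that the representation is discontinuous for almost
every $V$ and found a necessary condition for continuity. As Stiegemann points
out in \cite{stieg}, these results leave room for interesting exceptions. To
our knowledge, no necessary and sufficient condition has been given, and it
has not been determined which continuum theories the exceptions can produce.

Our goal is to find all isometries with continuous rotations and to identify
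their representations. For ordinary spin chains, the answer reads as follows.
There must be a unit vector $\Omega \in \C^d$, a subspace $K \perp \Omega$,
and a unitary $u$ on $K$ such that
$$V\Omega = \Omega \otimes \Omega, \qquad
V \eta = \frac{1}{\sqrt{2}}(u \eta \otimes \Omega + \Omega \otimes u\eta)
\quad \textrm{for all } \eta \in K,$$
and the iteration $a \rightarrow V^*(a \otimes a)V$, started at the projection
onto $\C\Omega \oplus K$, must converge to the identity. We say that such an
isometry is of Fock type, and we formulate this condition for an arbitrary
object $X$ (Definition \ref{focktype}). Its semicontinuous limit is a Fock
space of particles on the circle, on which all diffeomorphisms act
(Proposition \ref{fock}). The convergence of the iteration is an extinction
property, which can be decided by computing finitely many spectral radii
(Proposition \ref{extinct}).

Our main result is that $V$ has continuous rotations if and only if it is of
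Fock type (Theorem \ref{main}). Except in the trivial case, the generator of
the rotations is then unbounded in both directions, so the semicontinuous limit
is never the Hilbert space of a chiral conformal field theory whose rotations
extend the $\rho_r$ (Corollary \ref{nocft}). For $d=2$, the isometries of Fock
type form a single circle, up to a change of basis. For $d=3$, we exhibit a
curve of isometries along which continuity holds up to a critical parameter
and fails beyond it.

We then turn to objects which do not contain the unit object, such as the
non-trivial simple objects. Here we obtain a stronger conclusion: no non-zero
subrepresentation has continuous rotations, regardless of $V$ (Theorem
\ref{nounit}). Finally, we give a short estimate which shows that, for simple
$X$, the operators $\rho_r$ tend weakly to zero as the denominator of $r$
tends to infinity, unless the projections $VV^* \otimes 1$ and
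$1 \otimes VV^*$ commute (Theorem \ref{decay}). For quantum $SO(3)$ with loop
parameter greater than $2$, this settles the limit left open in \cite{nogo}.

\section{Background}
\subsection{$C^*$-tensor categories}
We work in a strict rigid $C^*$-tensor category with subobjects and with simple
unit $\one$, referring to \cite{lr} and Chapter 2 of \cite{nt} for the facts
below. We write $Y^n$ for the $n$th tensor power of an object $Y$, and $1$ for
any identity morphism. Each $\End(Y)$ is a finite-dimensional $C^*$-algebra.
Each $Y$ has a conjugate $\bar{Y}$, together with a standard solution
$\gamma: \one \rightarrow \bar{Y} \otimes Y$,
$\bar{\gamma}: \one \rightarrow Y \otimes \bar{Y}$ of the conjugate equations
$$(\bar{\gamma}^* \otimes 1)(1 \otimes \gamma) = 1_Y, \qquad
(\gamma^* \otimes 1)(1 \otimes \bar{\gamma}) = 1_{\bar{Y}}.$$
The left and right partial traces over $Y$ of
$x \in \Hom(Y \otimes Z, Y \otimes Z')$ and
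$y \in \Hom(Z \otimes Y, Z' \otimes Y)$ are the elements of $\Hom(Z,Z')$ given by
$$\Trl(x) = (\gamma^* \otimes 1)(1 \otimes x)(\gamma \otimes 1), \qquad
\Trr(y) = (1 \otimes \bar{\gamma}^*)(y \otimes 1)(1 \otimes \bar{\gamma}).$$
For $Z=Z'=\one$ they agree and define a faithful positive trace $\Tr$ on
$\End(Y)$. We have $\Tr(xy)=\Tr(yx)$ whenever both products are defined, the
trace is multiplicative on tensor products, and both partial traces preserve
it. The dimension of $Y$ is $d(Y)=\Tr(1_Y)$. If $d(Y)=1$, then
$Y \otimes \bar{Y} \cong \one$.

Every state on $\End(Y)$ has the form $x \rightarrow \Tr(Dx)$ for a unique
positive $D$, called its density. If $\omega_1$ and $\omega_2$ have densities
$D_1$ and $D_2$, we write $\omega_1 \otimes \omega_2$ for the state with density
$D_1 \otimes D_2$.

For the rest of the paper, we fix a non-zero object $X \cong \bar{X}$ and an
isometry $V: X \rightarrow X \otimes X$. A positive definite unshaded spherical
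planar algebra with finite-dimensional box spaces and one-dimensional $0$-box
space provides such an $X$, its $n$-box space being $\Hom(\one, X^n)$. Ordinary
spin chains correspond to $X=\C^d$ in the category of finite-dimensional
Hilbert spaces.

\subsection{Annular representations and the semicontinuous limit}
Inner products $(\ ,\ )$ will be linear in the second variable. We only need
the following part of the structure which Jones uses in \cite{nogo}:

\begin{defn}
An \emph{annular representation} is a sequence of Hilbert spaces
$\{H_n\}_{n \geq 0}$, not all zero, with the following structure:
\begin{enumerate}
\item Each $x \in \Hom(X^i,X^j)$ acts as an operator from $H_i$ to $H_j$, and
the action is linear and preserves identities, products, and adjoints.
\item Each $H_n$ carries a unitary $\tau$ with $\tau^n=1$ (and $\tau=1$ on
$H_0$), such that
\begin{equation}\label{annular}
\tau^n (x \otimes y) = (y \otimes x)\tau^m
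\end{equation}
for all $x \in \Hom(X^i,X^j)$ and $y \in \Hom(X^m,X^n)$.
\end{enumerate}
\end{defn}

The basic example is $H_n=\Hom(\one,X^n)$, where $\tau$ rotates the last leg
to the front. For $X=\C^d$ this is $(\C^d)^{\otimes n}$ with the cyclic shift.
We fix an arbitrary annular representation.

A standard dyadic partition $\PP$ is a finite partition of $[0,1)$ into
intervals of the form $[i2^{-n},(i+1)2^{-n})$, which we call cells. If $\PP$
has $N$ cells, we let $H_\PP = H_N$. When we halve a cell, we embed $H_N$ in
$H_{N+1}$ by applying $V$ in the corresponding position. The semicontinuous
limit $\HH$ is the completion of the direct limit of the spaces $H_\PP$.

Thompson's group $T$ consists of the orientation-preserving homeomorphisms $g$
of $S^1$ which map the cells of some standard dyadic partition $\PP$ affinely
onto the cells of another such partition $g\PP$ (see \cite{cfp}). If $g$ sends
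the last $j$ cells of $\PP$ to the first $j$ cells of $g\PP$, then $\pi(g)$ maps
$H_\PP$ onto $H_{g\PP}$ by $\tau^j$. Equation \eqref{annular} makes this
compatible with refinement, and $\pi$ is a unitary representation of $T$ on
$\HH$ (Sections 2 and 3 of \cite{nogo}).

\subsection{Local observables}
Define isometries $V_m: X \rightarrow X^{2^m}$ by $V_0=1$ and
$V_{m+1}=(V_m \otimes V_m)V$, and define unital completely positive maps $L$
and $R$ on $\End(X)$ by
$$L(x)=V^*(x \otimes 1)V, \qquad R(x)=V^*(1 \otimes x)V.$$
We write $\Phi = L+R$. For $x \in \End(X^w)$, we denote by $x_i$ the morphism
$1^{\otimes i} \otimes x \otimes 1$ on a larger tensor power of $X$, so positions
are counted from $0$. By induction on $m$,
\begin{equation}\label{sum}
V_m^* \Big(\sum_{i=0}^{2^m-1} x_i \Big) V_m = \Phi^m(x)
\quad \textrm{for all } x \in \End(X).
\end{equation}

Let $\HH_n \subset \HH$ be the space belonging to the partition into cells of
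length $2^{-n}$. The rotation $\rho=\rho_{2^{-n}}$ acts on $\HH_n$ as $\tau$. For
$x \in \End(X^w)$ with $w \leq 2^n$ and $i \in \Z$, we define an operator
$x_{n,i}= \tau^i(x \otimes 1)\tau^{-i}$ on $\HH_n$. It is the action of $x_i$ if
$0 \leq i \leq 2^n-w$, and we always have $\rho x_{n,i}\rho^* = x_{n,i+1}$. If
$S$ is a self-adjoint operator on $\HH_n$ and $S'=\rho S \rho^*$, then
\begin{equation}\label{shift}
|(\xi, S'\xi) - (\xi,S\xi)| \leq \|\rho \xi - \xi\| \,
\big(\|S\xi\| + \|S'\xi\|\big) \quad \textrm{for all } \xi \in \HH_n,
\end{equation}
since the difference on the left equals
$(\rho^*\xi-\xi, S\rho^*\xi) + (S\xi,\rho^*\xi-\xi)$. This inequality is the
only way in which we will use the continuity of rotations. The following lemma
supplies the vectors to which we will apply it:

\begin{lem}\label{realize}
Let $\omega$ be a state on $\End(X^2)$. Then for some $\ell \geq 1$ there is a
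unit vector $\xi \in \HH_\ell$ such that
$$(\xi, x_{\ell+m,0}\,\xi) = \omega\big((V_m \otimes V_m)^* x (V_m \otimes V_m)\big)$$
for all $m \geq 0$ and $x \in \End(X^{2^{m+1}})$.
\end{lem}
\begin{pf}
Let $D$ be the density of $\omega$, and choose a unit vector $\eta$ in some
$H_j$. Since $X^2$ is self-conjugate, it has a standard solution
$\bar{\gamma}: \one \rightarrow X^2 \otimes X^2$. The vector
$\xi = \big((D^{1/2} \otimes 1)\bar{\gamma} \otimes 1\big)\eta \in H_{j+4}$
satisfies $(\xi,(y \otimes 1)\xi)=\Tr(Dy)$ for all $y \in \End(X^2)$. Let
$\ell=j+3$, and regard $\xi$ as an element of $H_\PP \subset \HH_\ell$, where
$\PP$ has division points $2^{-\ell}, 2^{-\ell+1}, \ldots, 2^{-1}$. The first
two cells of $\PP$ have length $2^{-\ell}$, and the formula follows by halving
them $m$ times. \qed
\end{pf}

We say that such a vector $\xi$ \textit{realizes} $\omega$.

\section{Isometries of Fock type}
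We call a projection $f \in \End(X)$ \textit{invariant} if
$Vf=(f \otimes f)Vf$. For invariant $f$, let
$$f^{[n]} = V_n^* f^{\otimes 2^n} V_n, \quad \textrm{so that} \quad
f^{[n+1]} = V^*(f^{[n]} \otimes f^{[n]})V.$$
The positive contraction $f^{[1]}$ satisfies $f^{[1]}f=f$, hence
$f^{[1]} \geq f$. By induction, the sequence $\{f^{[n]}\}$ increases to a
positive contraction $f^{[\infty]}$ satisfying
$f^{[\infty]} = V^*(f^{[\infty]} \otimes f^{[\infty]})V$.

\begin{defn}\label{focktype}
A \emph{vacuum} for $V$ is an isometry $\Omega: \one \rightarrow X$ such that
$V\Omega=\Omega \otimes \Omega$. Given a vacuum, we say a projection
$k \leq 1-\Omega\Omega^*$ is a \emph{particle projection} if
\begin{equation}\label{particle}
Vk = \frac{1}{\sqrt{2}}(u \otimes \Omega + \Omega \otimes u)
\end{equation}
for some unitary element $u$ of $k\End(X)k$, where we allow $k=0$. The
projection $f_0=\Omega\Omega^*+k$ is then invariant. We say $V$ is of
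\emph{Fock type} if $\Omega$ and $k$ can be chosen so that $f_0^{[\infty]}=1$.
\end{defn}

Given $\Omega$, $k$, and $u$, we construct a Fock space as follows. For
$m \geq 1$, let $C_m$ be the set of $m$-tuples of distinct points of $S^1$ in
positive cyclic order. Let $\FF_m$ be the space of square integrable functions
$F: C_m \rightarrow k^{\otimes m}H_m$ such that
$$F(x_m,x_1,\ldots,x_{m-1}) = \tau F(x_1,\ldots,x_m).$$
Such a function is determined by its restriction to the simplex
$\Delta_m=\{0 \leq x_1<\cdots<x_m<1\}$, and we give it the $L^2$ norm of this
restriction. Let $\FF_0=H_0$ and $\FF=\bigoplus_{m \geq 0}\FF_m$.

Choose a self-adjoint $h \in k\End(X)k$ with $u=ke^{ih}$, and for $t>0$ let
$$c(t) = t^{-1/2}\, k e^{ih \log_2 t}.$$
Then $c(st)=c(s)c(t)$ and $c(t/2)u=\sqrt{2}\,c(t)$. Let $G$ be the group of
orientation-preserving bi-Lipschitz homeomorphisms of $S^1$, which contains both
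$T$ and $\Diff_+(S^1)$. We let $g \in G$ act trivially on $\FF_0$, and on
$\FF_m$ by
\begin{equation}\label{Gamma}
(\Gamma(g)F)(gx_1,\ldots,gx_m) =
\big(c(g'(x_1)) \otimes \cdots \otimes c(g'(x_m))\big)F(x_1,\ldots,x_m).
\end{equation}
It follows from \eqref{annular}, the chain rule, and a change of variables that
$\Gamma$ is a unitary representation of $G$ on $\FF$. Testing on continuous
functions of compact support in $C_m$, we see that $\Gamma$ is strongly
continuous on $\Diff_+(S^1)$. For ordinary spin chains, $\Gamma$ is the bosonic
second quantization of a finite sum of twisted actions on half-densities. The
restrictions of these one-particle actions to $T$ were studied by Garncarek in
\cite{garn}.

\begin{prop}\label{fock}
If $V$ is of Fock type, then there is a unitary $J: \HH \rightarrow \FF$ such
that $J\pi(g)J^*=\Gamma(g)$ for all $g \in T$.
\end{prop}
\begin{pf}
Let $\PP$ have cells $I_1<\cdots<I_N$. For
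$\Lambda=\{i_1<\cdots<i_m\} \subset \{1,\ldots,N\}$, let
$w_\Lambda: X^m \rightarrow X^N$ be the tensor product which has $k$ in the
positions belonging to $\Lambda$ and $\Omega$ in all other positions. Each
$w_\Lambda$ is isometric on $k^{\otimes m}H_m$, and $f_0^{\otimes N}H_\PP$ is the
orthogonal sum of their ranges. For $\eta \in k^{\otimes m}H_m$, define
$Jw_\Lambda\eta \in \FF_m$ to be the function which takes the value
$$\big(c(|I_{i_1}|) \otimes \cdots \otimes c(|I_{i_m}|)\big)\eta$$
on the box $I_{i_1} \times \cdots \times I_{i_m}$ and vanishes elsewhere on
$\Delta_m$. This defines an isometry on $f_0^{\otimes N}H_\PP$.

We check that these isometries are compatible with halving a cell $I_i$. If
$i \notin \Lambda$, this follows from $V\Omega=\Omega \otimes \Omega$. If
$i \in \Lambda$, then \eqref{particle} splits $w_\Lambda\eta$ into two terms, one
for each half of $I_i$, and in each of them the factor $c(|I_i|)$ is replaced by
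$c(|I_i|/2)u/\sqrt{2}=c(|I_i|)$. Thus $J$ is well defined on the union of the
spaces $f_0^{\otimes N}H_\PP$. Its range is dense, since the indicator functions
of the boxes above span a dense subspace of $L^2(\Delta_m)$. Its domain is also
dense, since for each $\xi \in H_\PP$ we have
$$\big\|f_0^{\otimes N2^n}V_n^{\otimes N}\xi\big\|^2 =
\big(\xi,(f_0^{[n]})^{\otimes N}\xi\big) \rightarrow \|\xi\|^2.$$

Finally, suppose $g \in T$ maps the cells of $\PP$ affinely onto cells, sending
the last $j$ cells to the first $j$. If $i$ of these $j$ cells are indexed by
$\Lambda$, then \eqref{annular} gives
$\pi(g)w_\Lambda\eta = w_{\Lambda'}\tau^i\eta$, where $\Lambda'$ indexes the cells
$gI_{i_1},\ldots,gI_{i_m}$. By the cyclic symmetry of the functions in $\FF_m$,
the image of this vector under $J$ takes the value
$\big(c(|gI_{i_1}|) \otimes \cdots \otimes c(|gI_{i_m}|)\big)\eta$ on
$gI_{i_1} \times \cdots \times gI_{i_m}$ and vanishes off the cyclic permutations
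of this box. By \eqref{Gamma}, it is equal to $\Gamma(g)Jw_\Lambda\eta$. \qed
\end{pf}

\section{Extinction theory for invariant projections}
We would like to decide when $f^{[\infty]}=1$ without carrying out an infinite
iteration. If we think of a cell as alive when it lies in the range of $1-f$,
then $V$ acts as a branching rule in which dead cells have dead children, and
$f^{[\infty]}$ is the probability of extinction. The criterion we obtain is
modeled on the classical one for multitype Galton--Watson processes (Chapter II
of \cite{harris}), with the Perron--Frobenius theory of positive maps from
\cite{ehk} taking the place of that of positive matrices.

A \textit{layer} is a pair of invariant projections $f<\tilde{f}$ with no
invariant projection strictly between them. Whenever we work with a layer, we
use the following conventions. We let $\tilde{X}$ be the subobject of $X$ given
by $\tilde{f}$, we restrict $V$ to an isometry
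$\tilde{X} \rightarrow \tilde{X} \otimes \tilde{X}$, and we form $V_m$, $L$, $R$,
and $\Phi$ from this restriction. We put $q=\tilde{f}-f$, so that $1=f+q$ in
$\End(\tilde{X})$, and we let $\A=q\End(\tilde{X})q$. Since $f$ is invariant, we
have
\begin{equation}\label{inA}
V_m^* y V_m \in \A \quad \textrm{whenever} \quad
yf^{\otimes 2^m}=0=f^{\otimes 2^m}y.
\end{equation}
In particular, $L$ and $R$ map $\A$ into itself.

\begin{defn}
Let $f<\tilde{f}$ be a layer, and let $\mu$ be the spectral radius of $\Phi$ on
$\A$. We say the layer is \emph{persistent} if either $\mu>1$, or $\mu=1$ and
$(q \otimes q)Vq=0$.
\end{defn}

We extend each state $\sigma$ on $\A$ to $\End(\tilde{X})$ by
$\sigma(x)=\sigma(qxq)$, and we define states $\sigma_m$ on
$\End(\tilde{X}^{2^m})$ by $\sigma_m(y)=\sigma(V_m^*yV_m)$. The number of living
cells in the $m$th generation is $N_m=\sum_{i=0}^{2^m-1}q_i$.

\begin{lem}\label{pf}
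Let $f<\tilde{f}$ be a layer. There is a faithful state $\sigma$ on $\A$ such
that $\sigma(\Phi(x))=\mu\sigma(x)$ for all $x \in \A$. It satisfies
\begin{equation}\label{mu}
\mu = 1+\sigma_1(q \otimes q)-\sigma_1(f \otimes f)
\end{equation}
and $\sigma_m(N_m)=\mu^m$ for all $m$. If the layer is persistent, then there is
a constant $M$ such that $\sigma_m(N_m^2) \leq M\mu^{2m}$ for all $m$.
\end{lem}
\begin{pf}
We first find a state $\sigma$ on $\A$ with $\sigma \circ \Phi=\lambda\sigma$ for
some $\lambda \geq 0$. If $\sigma \circ \Phi=0$ for some state, we use that state.
Otherwise, we apply Brouwer's theorem to the map
$\sigma \rightarrow \sigma \circ \Phi/\sigma(\Phi(q))$. Let $e$ be the support of
$\sigma$. Since $\sigma(\Phi(q-e))=0$, we have
$$((q-e) \otimes 1)Ve = 0 = (1 \otimes (q-e))Ve,$$
so $f+e$ is invariant. Therefore $e=q$, and $\sigma$ is faithful. As $\A$ is
finite-dimensional, there is a constant $C$ with
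\begin{equation}\label{faithful}
\|x\| \leq C\sigma(x) \quad \textrm{for all positive } x \in \A.
\end{equation}
The norm of the completely positive map $\Phi^n$ on $\A$ is $\|\Phi^n(q)\|$, which
lies between $\lambda^n$ and $C\lambda^n$. Hence $\lambda=\mu$.

Equation \eqref{mu} follows from the identity
$q \otimes 1+1 \otimes q = 1+q \otimes q-f \otimes f$, and
$\sigma_m(N_m)=\mu^m$ follows from \eqref{sum}. To compute the second moment, we
sort the pairs of distinct cells according to the generation $j$ of their last
common ancestor. Using \eqref{sum} and \eqref{inA}, we find
\begin{eqnarray*}
\sigma_m(N_m^2) &=& \mu^m + 2\sum_{j=0}^{m-1} \mu^j \,
\sigma_1\big(\Phi^{m-j-1}(q) \otimes \Phi^{m-j-1}(q)\big) \\
&\leq& \mu^m + 2C^2 \sigma_1(q \otimes q) \sum_{j=0}^{m-1}\mu^{2m-j-2}.
\end{eqnarray*}
If $\mu>1$, the last sum is at most a constant multiple of $\mu^{2m}$. If the
layer is persistent and $\mu=1$, then $\sigma_1(q \otimes q)=0$. The bound
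follows in both cases. \qed
\end{pf}

Since $\End(X)$ is finite-dimensional, every invariant projection is the first
term of a finite chain of layers ending at $1$. Any one such chain decides the
question of extinction:

\begin{prop}\label{extinct}
Let $f_0<f_1<\cdots<f_s=1$ be invariant projections in $\End(X)$ such that each
consecutive pair is a layer. Then $f_0^{[\infty]}=1$ if and only if none of these
layers is persistent.
\end{prop}
\begin{pf}
For the forward direction, we prove the contrapositive. Suppose a layer
$f<\tilde{f}$ of the chain is persistent. The support of $N_m$ is
$1-f^{\otimes 2^m}$, so the Cauchy--Schwarz inequality and Lemma \ref{pf} give
$$\sigma_m(1-f^{\otimes 2^m}) \geq \frac{\sigma_m(N_m)^2}{\sigma_m(N_m^2)}
\geq \frac{1}{M}$$
for all $m$. As $f_0 \leq f$, we conclude that
$\sigma(qf_0^{[\infty]}q) \leq 1-1/M$, hence $f_0^{[\infty]} \neq 1$.

For the backward direction, suppose $f_0^{[\infty]} \neq 1$. Let $j \geq 1$ be
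the least index with $f_0^{[\infty]}f_j \neq f_j$, and consider the layer
$f=f_{j-1}$, $\tilde{f}=f_j$. The compression $a$ of $f_0^{[\infty]}$ to
$\tilde{X}$ satisfies $a=V^*(a \otimes a)V$, $af=f$, and $a \neq 1$. Let $e$ be the
spectral projection of $a$ for the eigenvalue $1$. The corresponding projection
for $a \otimes a$ is $e \otimes e$, and $eV^*(a \otimes a)Ve=e$, so $e$ is
invariant. Since $f \leq e<\tilde{f}$, we have $e=f$. Thus $b=1-a$ is a positive
invertible element of $\A$.

The equation for $a$ becomes $b=\Phi(b)-V^*(b \otimes b)V$, and applying $\sigma$
yields
$$(\mu-1)\sigma(b) = \sigma_1(b \otimes b) \geq 0.$$
Therefore $\mu \geq 1$. If $\mu=1$, then $\sigma_1(q \otimes q)=0$ because $b$
dominates a positive multiple of $q$, hence $(q \otimes q)Vq=0$ by faithfulness
of $\sigma$. In either case the layer is persistent. \qed
\end{pf}

\section{Isometries with continuous rotations}
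In this section we prove the converse of Proposition \ref{fock}. We first
produce a vacuum, and then we study the set of cells which are not in the vacuum
state. The idea of examining this set is borrowed from the work of Tsirelson
\cite{tsir} and Liebscher \cite{lieb} on Arveson's product systems
\cite{arveson}. In that setting the set can be infinite, and this gives rise to
continuous tensor products which are not Fock spaces. We will see that the
finite dimension of $\End(X)$ rules this out.

\begin{lem}\label{vacuum}
Suppose $V$ has continuous rotations. Then $V$ has a vacuum $\Omega$ such that
$L^m(x)$ and $R^m(x)$ converge to $(\Omega^*x\Omega)1$ for all $x \in \End(X)$.
In particular, $V$ has no other vacuum.
\end{lem}
\begin{pf}
Let $\omega_1$ and $\omega_2$ be states on $\End(X)$, let $\xi \in \HH_\ell$
realize $\omega_1 \otimes \omega_2$, and let $n=\ell+m$. For $x \in \End(X)$, the
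expectations of $x_{n,2^m-1}$ and $x_{n,2^m}$ in $\xi$ are $\omega_1(R^m(x))$ and
$\omega_2(L^m(x))$. By \eqref{shift},
$$\lim_{m \rightarrow \infty}
\big(\omega_1 \circ R^m - \omega_2 \circ L^m\big) = 0.$$
Choose a state $\varphi$ with $\varphi \circ R=\varphi$. Taking
$\omega_1=\varphi$, we see that $\omega_2 \circ L^m \rightarrow \varphi$ for all
$\omega_2$, so $\varphi \circ L=\varphi$. Taking $\omega_2=\varphi$, we then see
that $\omega_1 \circ R^m \rightarrow \varphi$ for all $\omega_1$.

Let $D$ be the density of $\varphi$. Invariance under $L$ and $R$ means that both
partial traces of $VDV^*$ are equal to $D$. Now let $\xi$ realize
$\varphi \otimes \varphi$. For $y \in \End(X^2)$ and $m \geq 1$, we have
$$(\xi,y_{n,2^m-1}\xi) = \Tr((D \otimes D)y), \qquad
(\xi,y_{n,2^m}\xi) = \varphi(L^{m-1}(V^*yV)) = \Tr(VDV^*y).$$
Using \eqref{shift} again, we obtain $D \otimes D=VDV^*$. The support $e$ of $D$
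therefore satisfies $e \otimes e=VeV^*$, so the corresponding subobject $Y$
satisfies $Y \otimes Y \cong Y$. It follows that $d(Y)=1$, whereby
$$Y \cong Y \otimes Y \otimes \bar{Y} \cong Y \otimes \bar{Y} \cong \one.$$
Thus $D=e=\Omega\Omega^*$ for an isometry $\Omega: \one \rightarrow X$, and
$V\Omega=\lambda\,\Omega \otimes \Omega$ with $|\lambda|=1$. Replacing $\Omega$ by
$\lambda\Omega$, we obtain a vacuum with the required property. Any other vacuum
defines an $L$-invariant state, so it is a scalar multiple of $\Omega$, and the
vacuum equation forces the scalar to be $1$. \qed
\end{pf}

For the next three lemmas, we assume that $V$ has continuous rotations, we let
$\Omega$ be its vacuum, and we fix a persistent layer $f<\tilde{f}$ with
$f \geq \Omega\Omega^*$. We use the conventions of the previous section and the
state $\sigma$ from Lemma \ref{pf}. Let $p=1-\Omega\Omega^* \in \End(\tilde{X})$,
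noting that $q \leq p$. The iterates of $L$ and $R$ for $\tilde{X}$ are
compressions of those for $X$, so Lemma \ref{vacuum} gives
\begin{equation}\label{edge}
\lim_{m \rightarrow \infty}\|L^m(p)\| = \lim_{m \rightarrow \infty}\|R^m(p)\| = 0.
\end{equation}
Our first step is to turn the approximate invariance \eqref{shift} into an exact
one:

\begin{lem}\label{equi}
Let $w \in \{1,2\}$, and let $x \in \End(\tilde{X}^w)$ be self-adjoint with
$xf^{\otimes w}=0$. For each $s \geq 1$, the number $\sigma_s(x_j)$ is the same for
all $j=0,\ldots,2^s-w$.
\end{lem}
\begin{pf}
We regard morphisms between powers of $\tilde{X}$ as morphisms between powers of
$X$. Let $\xi \in \HH_\ell$ realize $\sigma \otimes \sigma$. For $m \geq s$ and
$n=\ell+m$, define
$$S_j = \sum_{t=0}^{2^{m-s}-1} x_{n,\,j+2^st}, \qquad j=0,\ldots,2^s-w.$$
These operators involve only the first $2^m$ cells, on which $\xi$ has the state
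$\sigma_m$. Since $V_s^*x_jV_s \in \A$ by \eqref{inA}, formula \eqref{sum} gives
$$(\xi,S_j\xi) = \sigma\big(\Phi^{m-s}(V_s^*x_jV_s)\big) = \mu^{m-s}\sigma_s(x_j).$$

The projection $z=\tilde{f}^{\otimes w}-f^{\otimes w}$ commutes with $x$ and
satisfies $|x| \leq \|x\|z$. Define $Z_j$ in the same way as $S_j$, with $z$ in
place of $x$. Different terms of these sums act on disjoint sets of cells, so all
of the terms commute and $S_j^2 \leq \|x\|^2Z_j^2$. Furthermore, $Z_j$ commutes
with $N_m$ and $0 \leq Z_j \leq N_m$. Lemma \ref{pf} now yields
$$\|S_j\xi\|^2 \leq \|x\|^2\sigma_m(N_m^2) \leq M\|x\|^2\mu^{2m}.$$
For $j<2^s-w$ we have $\rho_{2^{-n}}S_j\rho_{2^{-n}}^*=S_{j+1}$, so by
\eqref{shift},
$$|\sigma_s(x_{j+1})-\sigma_s(x_j)| \leq
2M^{1/2}\|x\|\,\mu^s\,\|\rho_{2^{-n}}\xi-\xi\|.$$
The right hand side tends to zero as $m \rightarrow \infty$. \qed
\end{pf}

We now compare a pair of sibling cells with a pair of adjacent cells whose last
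common ancestor is remote. This shows that a living cell has exactly one living
child, whose sibling is in the vacuum state:

\begin{lem}\label{single}
We have $\mu=1$, and there are $u_0,u_1 \in \A$ with $u_0^*u_0+u_1^*u_1=q$ such
that
$$Vq = u_0 \otimes \Omega + \Omega \otimes u_1.$$
\end{lem}
\begin{pf}
Lemma \ref{equi} with $w=s=1$ shows that $\sigma \circ L=\sigma \circ R$ on $\A$,
so both are equal to $(\mu/2)\sigma$. By \eqref{faithful}, the norms of $L^m(q)$
and $R^m(q)$ are at most $C(\mu/2)^m$.

Next, apply Lemma \ref{equi} to $x=q \otimes p$ with $s=m+1$, comparing the
positions $j=0$ and $j=2^m-1$. At the first position we have
$$\sigma_{m+1}(x_0) = \sigma(L^m(V^*xV)) = (\mu/2)^m\sigma_1(q \otimes p),$$
while at the second we have
$$\sigma_{m+1}(x_{2^m-1}) = \sigma_1\big(R^m(q) \otimes L^m(p)\big)
\leq C(\mu/2)^m\|L^m(p)\|.$$
Therefore $\sigma_1(q \otimes p) \leq C\|L^m(p)\|$ for all $m$, and
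$\sigma_1(q \otimes p)=0$ by \eqref{edge}. The same argument applied to
$p \otimes q$ gives $\sigma_1(p \otimes q)=0$.

In particular $\sigma_1(q \otimes q)=0$. Since $\mu \geq 1$, equation \eqref{mu}
forces $\mu=1$ and $\sigma_1(f \otimes f)=0$. By faithfulness of $\sigma$, each of
the commuting projections $q \otimes p$, $p \otimes q$, and $f \otimes f$
annihilates $Vq$. The complement of their supremum is
$q \otimes \Omega\Omega^*+\Omega\Omega^* \otimes q$, so $Vq$ has the stated form
with $u_0=(q \otimes \Omega^*)Vq$ and $u_1=(\Omega^* \otimes q)Vq$. The relation
between $u_0$ and $u_1$ holds because $V$ is an isometry. \qed
\end{pf}

The pair $(u_0,u_1)$ is Pythagorean in the sense of Brothier and Jones, who
studied weak limits of rotations for such pairs in \cite{bj}. In our situation
the pair must be symmetric:

\begin{lem}\label{symmetric}
We have $u_0=u_1$, so $q$ is a particle projection.
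\end{lem}
\begin{pf}
For $0 \leq i<2^m$ with binary digits $i_1 \ldots i_m$, the first digit being the
most significant, let $U_m(i)=u_{i_m} \cdots u_{i_1}$. Iterating Lemma
\ref{single}, we find
$$V_mq = \sum_{i=0}^{2^m-1} \Omega^{\otimes i} \otimes U_m(i) \otimes
\Omega^{\otimes (2^m-1-i)}, \qquad
\Phi^m(x) = \sum_{i=0}^{2^m-1}U_m(i)^*xU_m(i)$$
for all $x \in \A$. Let $t_m=\sum_{i=0}^{2^m-2}U_m(i+1)^*U_m(i) \in \A$. Since
$\Omega^*q=0$, the formula for $V_mq$ gives
\begin{equation}\label{tm}
(1 \otimes qV_m^*)(V_mq \otimes \Omega) = \Omega \otimes t_m^*,
\end{equation}
so $\|t_m\| \leq 1$.

Let $\omega$ be any state on $\A$, let $\varphi$ be the state with density
$\Omega\Omega^*$, and let $\xi \in \HH_\ell$ realize $\omega \otimes \varphi$. Given
a self-adjoint $b \in \A$, put $y=V_mbV_m^*$ and $n=\ell+m$. Then
$(\xi,y_{n,0}\xi)=\omega(b)$, while \eqref{tm} shows that
$(\xi,y_{n,1}\xi)=\omega(t_mbt_m^*)$. As $\|y\|=\|b\|$ and $\omega$ was arbitrary,
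it follows from \eqref{shift} that $t_mbt_m^* \rightarrow b$. Pass to a subsequence
along which $t_m$ converges to some $t$. Then $tbt^*=b$ for all $b \in \A$, so $t$
is a central unitary of $\A$. Writing $|x|^2=x^*x$, we have
\begin{equation}\label{hop}
\sum_{i=0}^{2^m-2}|U_m(i)-tU_m(i+1)|^2 \leq 2q-t^*t_m-t_m^*t,
\end{equation}
and the right hand side tends to zero along the subsequence.

The terms of \eqref{hop} with $i$ even add up to $\Phi^{m-1}(|u_0-tu_1|^2)$, and
the terms with $i \equiv 1 \pmod 4$ add up to
$\Phi^{m-2}(|u_1u_0-tu_0u_1|^2)$. Applying the faithful $\Phi$-invariant state
$\sigma$, we conclude that
$$u_0=tu_1 \quad \textrm{and} \quad u_1u_0=tu_0u_1.$$
The first equation implies that $2u_1^*u_1=q$, so $u=\sqrt{2}\,u_1$ is a unitary of
$\A$. The second then reads $tu^2=t^2u^2$, hence $t=q$ and $u_0=u_1=u/\sqrt{2}$.
\qed
\end{pf}

We can now prove the main result of the paper:

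\begin{thm}\label{main}
Let $X$ be a non-zero self-conjugate object, let $V: X \rightarrow X \otimes X$ be
an isometry, and let $\pi$ be the representation of $T$ on the semicontinuous limit
of any annular representation. The following are equivalent:
\begin{enumerate}
\item $\rho_{2^{-n}} \rightarrow 1$ weakly as $n \rightarrow \infty$.
\item The map $r \rightarrow \rho_r$ extends to a strongly continuous unitary
representation of $\R/\Z$.
\item $\pi$ extends to a unitary representation of $G$ which is strongly continuous
on $\Diff_+(S^1)$.
\item $V$ is of Fock type.
\end{enumerate}
If these conditions hold, then $\pi$ is unitarily equivalent to the restriction to
$T$ of the Fock representation \eqref{Gamma}.
\end{thm}
\begin{pf}
Proposition \ref{fock} shows that (4) implies both (3) and the last statement, and
it is clear that (3) implies (2) and (2) implies (1). Assume (1), and let $\Omega$
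be the vacuum given by Lemma \ref{vacuum}. The traces of projections in $\End(X)$
take finitely many values, so there is a particle projection $k$ of largest trace.
Join $f_0=\Omega\Omega^*+k$ to $1$ by a chain of layers. If one of these layers
$f<\tilde{f}$ were persistent, then by Lemma \ref{symmetric}, $q=\tilde{f}-f$ would
be a non-zero particle projection orthogonal to $k$. Adding the two equations
\eqref{particle}, we would find that $k+q$ is a particle projection, contradicting
the choice of $k$. Therefore no layer of the chain is persistent, and
$f_0^{[\infty]}=1$ by Proposition \ref{extinct}. \qed
\end{pf}

In particular, continuity does not depend on the annular representation. The
theorem also shows that two stronger requirements can never be met:

\begin{cor}\label{nocft}
Suppose $X$ is not isomorphic to $\one$.
\begin{enumerate}
\item If $V$ has continuous rotations, then the generator of the rotation group on
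$\HH$ is unbounded both above and below.
\item The representation $\pi$ is not weakly continuous for the topology of uniform
convergence on $T$.
\end{enumerate}
\end{cor}
\begin{pf}
For both statements we may assume that $V$ has continuous rotations, so that
$\HH=\FF$. Since $\Omega\Omega^* \neq 1$, Lemma \ref{realize} provides a non-zero
vector whose first cell is orthogonal to the vacuum, so $\FF_m \neq 0$ for some
$m \geq 1$. Multiplication by $e^{2\pi i(x_1+\cdots+x_m)}$ is a unitary $W$ on $\FF_m$
with $\rho_rW\rho_r^*=e^{-2\pi imr}W$. The spectrum of the generator on $\FF_m$ is
therefore invariant under translation by $\pm 2\pi m$, which proves the first
statement.

For the second, choose $g \in T$ which fixes $0$ and is not the identity, and let
$g_n \in T$ act on every cell of length $2^{-n}$ as a rescaled copy of $g$. Then
$g_n$ tends uniformly to the identity. If $F \in \FF_m$ is a unit vector which is
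constant on $\Delta_m$, then \eqref{Gamma} and a change of variables give
$$|(F,\Gamma(g_n)F)| \leq \Big(\int_0^1 \sqrt{g_n'(x)}\,dx\Big)^m =
\Big(\int_0^1 \sqrt{g'(x)}\,dx\Big)^m < 1$$
for all $n$. \qed
\end{pf}

We illustrate the theorem for ordinary spin chains. If $k=0$, then
$f_0^{[n]}=\Omega\Omega^*$ for all $n$, so an isometry of Fock type on $\C^2$ must
have $k=1-\Omega\Omega^*$. Thus an isometry on $\C^2$ has continuous rotations if
and only if, in some orthonormal basis,
\begin{equation}\label{qubit}
Ve_0=e_0 \otimes e_0, \qquad
Ve_1=\frac{\lambda}{\sqrt{2}}(e_1 \otimes e_0+e_0 \otimes e_1), \qquad |\lambda|=1.
\end{equation}

For $0 \leq \theta \leq \pi/2$, extend \eqref{qubit} to an isometry $V^\theta$ on
$\C^3$ by
$$V^\theta e_2 = \cos\theta \; e_1 \otimes e_1+\sin\theta \; e_2 \otimes e_2.$$
If $V^\theta$ has continuous rotations, then $e_0$ is its only vacuum by Lemma
\ref{vacuum}. The largest particle projection for this vacuum is $e_1e_1^*$. There
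is one remaining layer, with $q=e_2e_2^*$ and $\mu=2\sin^2\theta$, and we have
$(q \otimes q)V^\theta q \neq 0$ for $\theta>0$. By Proposition \ref{extinct} and
Theorem \ref{main}, $V^\theta$ has continuous rotations if and only if
$\theta \leq \pi/4$. Consequently, continuity cannot be characterized by
polynomial identities in the entries of $V$ and $V^*$.

\section{Objects which do not contain the unit}
An object with a vacuum contains $\one$, so Theorem \ref{main} shows that the
rotations are discontinuous on $\HH$ whenever $\Hom(\one,X)=0$. One might still
hope to find a continuum limit on a smaller space, such as the cyclic subspace of
a well-chosen vector. In this section we show that this is impossible. Lemma
\ref{realize} is no longer available, and in its place we use elements of $T$
which have different slopes on the two sides of a point.

\begin{lem}\label{assoc}
Suppose a non-zero closed $T$-invariant subspace $\KK \subset \HH$ has continuous
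rotations. Let $A=(1 \otimes V)V$ and $B=(V \otimes 1)V$. Then there is a state
$\varphi$ on $\End(X)$ such that $\varphi \circ L=\varphi=\varphi \circ R$ and
$$\varphi(A^*xA)=\varphi(B^*xB) \quad \textrm{for all } x \in \End(X^3).$$
\end{lem}
\begin{pf}
Let $\xi \in H_\PP$. For all sufficiently large $a$ and $b$, we can refine $\PP$ to
a partition whose last cell has length $2^{-a}$ and whose first cell has length
$2^{-b}$. Viewing $\xi$ in the space of that partition, we define a positive
functional on $\End(X^2)$ by
$$\chi_{a,b}^\xi(y) = (\tau\xi,(y \otimes 1)\tau\xi).$$
It describes the two cells which meet at $0$, and it does not depend on how the
other cells are chosen. Fix a free ultrafilter on $\mathbb{N}$, and for
$a,b \in \Z$ let $\psi_{a,b}^\xi$ be the limit of $\chi_{n+a,n+b}^\xi$ along it. Since
$$\|\psi_{a,b}^\xi-\psi_{a,b}^\eta\| \leq (\|\xi\|+\|\eta\|)\|\xi-\eta\|,$$
the definition extends by continuity to all $\xi \in \HH$, and $\psi_{a,b}^\xi$ is a
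state if $\|\xi\|=1$.

Halving one of the two cells, we obtain
\begin{eqnarray}
\psi_{a+1,b}^\xi(y) &=&
\psi_{a,b}^\xi\big((V^* \otimes 1)(1 \otimes y)(V \otimes 1)\big), \label{refa} \\
\psi_{a,b+1}^\xi(y) &=&
\psi_{a,b}^\xi\big((1 \otimes V^*)(y \otimes 1)(1 \otimes V)\big). \label{refb}
\end{eqnarray}
For each $j \in \Z$, there is an element $g_j \in T$ which fixes $0$, has slope $1$
immediately to the left of $0$, and has slope $2^j$ immediately to the right. It
satisfies
\begin{equation}\label{slope}
\psi_{a,b}^{\pi(g_j)\xi} = \psi_{a,b+j}^\xi.
\end{equation}
These three identities hold on each $H_\PP$, hence on $\HH$.

We claim that for all $\xi \in \KK$, $a,b \in \Z$, and $x \in \End(X^3)$,
\begin{equation}\label{three}
\psi_{a,b-1}^\xi\big((1 \otimes V^*)x(1 \otimes V)\big) =
\psi_{a-1,b}^\xi\big((V^* \otimes 1)x(V \otimes 1)\big).
\end{equation}
We may assume $x$ is self-adjoint. If $a=b$ and $\xi \in H_\PP$, the two sides are
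the limits of $(\xi,x_{n+a,-1}\xi)$ and $(\xi,x_{n+a,-2}\xi)$. By \eqref{shift}, they
differ by at most
$$2\|x\|\,\|\xi\| \limsup_{n \rightarrow \infty}\|\rho_{2^{-n}}\xi-\xi\|.$$
This expression is continuous in $\xi$, so the bound is valid on all of $\HH$, and
it vanishes on $\KK$. This proves the claim for $a=b$. The general case follows
from \eqref{slope}, since $\KK$ is $T$-invariant.

Fix a unit vector $\xi \in \KK$ and omit it from the notation. By \eqref{refb}, the
state $\lambda_a(z)=\psi_{a,b}(z \otimes 1)$ on $\End(X)$ is independent of $b$. By
\eqref{refa}, the state $\nu_b(z)=\psi_{a,b}(1 \otimes z)$ is independent of $a$.
Setting $x=y \otimes 1$ and then $x=1 \otimes y$ in \eqref{three}, we find
$$\lambda_{a-1}(V^*yV) = \psi_{a,b}(y) = \nu_{b-1}(V^*yV)$$
for all $a$, $b$, and $y$. The map $y \rightarrow V^*yV$ is onto $\End(X)$, so all of
the states $\lambda_a$ and $\nu_b$ are equal to a single state $\varphi$, and
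$\psi_{a,b}(y)=\varphi(V^*yV)$. Taking $y=z \otimes 1$ and $y=1 \otimes z$ shows that
$\varphi$ is invariant under $L$ and $R$, and \eqref{three} is the remaining
assertion. \qed
\end{pf}

The next lemma is a categorical form of the transfer operator computation of the
norm of a periodic matrix product state (compare \cite{fnw}):

\begin{lem}\label{loop}
Let $Y \neq 0$, and let $W: Y \rightarrow Y \otimes Y$ be an isometry. Define
$B_j: Y \rightarrow Y^j$ by $B_1=1$ and $B_{j+1}=(B_j \otimes 1)W$. Then the left
partial trace $\Trl(B_{j+1}) \in \Hom(\one,Y^j)$ is non-zero for some $j \geq 1$.
\end{lem}
\begin{pf}
Let $\gamma, \bar{\gamma}$ be a standard solution for $Y$. Given
$w \in \Hom(Y,Y \otimes Z)$, define
$$w^\flat = (1_{\bar{Y}} \otimes \bar{\gamma}^*)
(1_{\bar{Y}} \otimes w^* \otimes 1_{\bar{Y}})
(\gamma \otimes 1_Z \otimes 1_{\bar{Y}}) \in \Hom(Z \otimes \bar{Y},\bar{Y}),$$
and let $E(w)=(1_Y \otimes w^\flat)(w \otimes 1_{\bar{Y}}) \in \End(Y \otimes \bar{Y})$.
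By the conjugate equations, $w^\flat$ is the unique morphism satisfying
\begin{equation}\label{flat}
\bar{\gamma}^*(1_Y \otimes w^\flat) = \bar{\gamma}^*(w^* \otimes 1_{\bar{Y}}),
\end{equation}
and its right partial trace over $\bar{Y}$ is $\Trl(w)^*$. Tracing $E(w)$ over $Y$ on
the left and over $\bar{Y}$ on the right, we obtain
$$\Tr(E(w)) = \Trl(w)^*\,\Trl(w).$$

If $v \in \Hom(Y,Y \otimes Z')$, then two applications of \eqref{flat} show that
$((w \otimes 1)v)^\flat=w^\flat(1_Z \otimes v^\flat)$, hence
$E((w \otimes 1)v)=E(w)E(v)$. Therefore $E(B_{j+1})=E(W)^j$. Equation \eqref{flat}
also gives $\bar{\gamma}^*E(W)=\bar{\gamma}^*(W^*W \otimes 1)=\bar{\gamma}^*$, so $E(W)$
is not nilpotent. Let $\lambda_1,\ldots,\lambda_s$ be its distinct non-zero
eigenvalues. Since $\Tr$ is a faithful positive trace on a finite-dimensional
$C^*$-algebra, there are $m_1,\ldots,m_s>0$ such that
$\Tr(E(W)^j)=\sum_i m_i\lambda_i^j$ for all $j \geq 1$. By the Vandermonde
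determinant, these sums cannot all vanish. \qed
\end{pf}

\begin{thm}\label{nounit}
Suppose $\Hom(\one,X)=0$, as is the case when $X$ is simple and not isomorphic to
$\one$. Then for every isometry $V: X \rightarrow X \otimes X$ and every annular
representation, no non-zero closed $T$-invariant subspace of $\HH$ has continuous
rotations.
\end{thm}
\begin{pf}
Suppose such a subspace exists. Let $\varphi$ be the state given by Lemma
\ref{assoc}, with density $D$ and support $e$. Since
$\varphi(L(1-e))=\varphi(R(1-e))=0$, the projection $e$ is invariant, so $V$
restricts to an isometry $W: Y \rightarrow Y \otimes Y$ on the corresponding
subobject $Y \neq 0$. The lemma also gives $ADA^*=BDB^*$, hence $AeA^*=BeB^*$. Thus
the isometries $(W \otimes 1)W$ and $(1 \otimes W)W$ have the same range, and
$$(W \otimes 1)W = (1 \otimes W)Wv$$
for some unitary $v \in \End(Y)$.

Define $B_j$ as in Lemma \ref{loop}, and let $A_1=1$ and
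$A_{j+1}=(1 \otimes A_j)W$. For $i \geq 2$ and $j \geq 1$, we have
$$(B_i \otimes A_j)W = (B_{i-1} \otimes 1 \otimes A_j)(W \otimes 1)W =
(B_{i-1} \otimes A_{j+1})Wv.$$
Applying this repeatedly to $B_{j+1}=(B_j \otimes A_1)W$, we find that
$B_{j+1}=(1 \otimes A_j)Wv^{j-1}$, so
$$\Trl(B_{j+1}) = A_j \Trl(Wv^{j-1}).$$
By Lemma \ref{loop}, there is a $j$ for which $\Trl(Wv^{j-1})$ is a non-zero element
of $\Hom(\one,Y)$. This contradicts $\Hom(\one,X)=0$. \qed
\end{pf}

\section{Decay of the rotations}
The conclusion of \cite{nogo} is not merely that $\rho_{2^{-n}}$ fails to converge to
the identity, but that it converges weakly to zero. Jones obtains this by iterating
a nonlinear recursion for transfer matrices. We give a direct estimate which applies
to all dyadic rotations at once. As with the necessary condition of \cite{kk}, the
relevant quantity is the relative position of overlapping copies of the range of
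$V$. Let $P=VV^*$ and
$$\kappa = \|(1 \otimes P \otimes 1)V_2\| \leq 1.$$

\begin{prop}\label{estimate}
Let $r=j/2^n$, where $j$ is odd and $n \geq 2$. Then
$$|(\eta,\rho_r\xi)| \leq \kappa^{2^{n-2}}\|\eta\|\,\|\xi\|
\quad \textrm{for all } \xi,\eta \in \HH_{n-2}.$$
\end{prop}
\begin{pf}
Let $N=2^{n-2}$. As an element of $\HH_n$, the vector $\xi$ is fixed by $P_{n,i}$ for
every even $i$. Since $j$ is odd, $\rho_r\xi$ is fixed by $P_{n,i}$ for every odd $i$,
hence by the projection $(1 \otimes P \otimes 1)^{\otimes N}$. The embedding of
$\HH_{n-2}$ in $\HH_n$ is $V_2^{\otimes N}$, so
$$|(\eta,\rho_r\xi)| \leq \big\|((1 \otimes P \otimes 1)V_2)^{\otimes N}\eta\big\|\,
\|\xi\| \leq \kappa^N\|\eta\|\,\|\xi\|.$$ \qed
\end{pf}

\begin{thm}\label{decay}
Suppose $X$ is simple and the projections $P \otimes 1$ and $1 \otimes P$ do not
commute. Then $\kappa<1$, and $\rho_r \rightarrow 0$ weakly as the denominator of $r$
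tends to infinity. In particular, $\rho_r \rightarrow 0$ weakly as $r \rightarrow 0$
through non-zero dyadic rationals.
\end{thm}
\begin{pf}
By Proposition \ref{estimate} and the density of $\bigcup_n \HH_n$, it suffices to
prove that $\kappa<1$. Suppose $\kappa=1$. Since $X$ is simple,
$V_2^*(1 \otimes P \otimes 1)V_2$ is the scalar $\kappa^2$, so
$V_2V_2^* \leq 1 \otimes P \otimes 1$. We also have $V_2V_2^* \leq P \otimes P$. Letting
$Q=(P \otimes 1) \wedge (1 \otimes P)$, we see that $V_2V_2^*$ lies under both
$Q \otimes 1$ and $1 \otimes 1 \otimes P$.

The partial trace $\Trr(P) \in \End(X)$ is a scalar with trace $d(X)$, so it is equal
to $1$. Therefore,
$$d(X) = \Tr(V_2V_2^*) \leq \Tr\big((Q \otimes 1)(1 \otimes 1 \otimes P)\big) = \Tr(Q).$$
On the other hand, $(P \otimes 1)(1 \otimes P)(P \otimes 1)$ dominates $Q$ and has trace
$\Tr(P)=d(X)$. By faithfulness of the trace, it is equal to $Q$. It follows that
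$|(1 \otimes P)(P \otimes 1)-Q|^2=0$, so the product of the two projections is
self-adjoint and they commute, contrary to our hypothesis. \qed
\end{pf}

In the quantum $SO(3)$ planar algebra with loop parameter $d$, the object $X$ is
simple, $\End(X^2)$ is commutative, and the morphism
$S=(V^* \otimes 1)(1 \otimes V)$ satisfies the triangle relation $SV=tV$ with
$t=(d-2)/(d-1)$ (see \cite{mps} and Section 2.2 of \cite{os}). If $P \otimes 1$ and
$1 \otimes P$ commuted, then $S$ would be a normal partial isometry, and $|t|$ would be
$0$ or $1$. Theorem \ref{decay} therefore applies whenever $d>2$, and it gives the full
limit as $r \rightarrow 0$ which was left open in \cite{nogo}.

{\bf Remark:} The hypothesis of Theorem \ref{decay} cannot be omitted. Let $X$ be the
two-dimensional irreducible representation of the symmetric group $S_3$. Choose an
orthonormal basis $e_\pm$ of eigenvectors for a $3$-cycle which is interchanged by a
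transposition, and let $Ve_\pm=e_\mp \otimes e_\mp$. For the annular representation
$H_n=(\C^2)^{\otimes n}$, the vector $e_+ \in \HH_0$ is fixed by every $\rho_r$. By
Theorem \ref{nounit}, the rotations are nevertheless discontinuous on the $T$-invariant
subspace which it generates.

We close with a question that our results do not settle. If $X$ contains $\one$ and $V$
is not of Fock type, then the rotations can still be continuous on a proper
subrepresentation. For example, if $Ve_i=e_i \otimes e_i$ for an orthonormal basis of
$\C^d$, then each $e_i$ is fixed by $T$. The proof of Theorem \ref{nounit} shows that
any such subrepresentation forces $V$ to be associative, up to a unitary, on some
subobject. We expect that this subobject can serve as a generalized vacuum, and that
every subrepresentation with continuous rotations is contained in a Fock space of
particles over it.

\end{document}
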